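\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{sublem}{Sublemma}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title[Equality and stability in the convexification inequality]{The equality case and sharp stability in the convexification inequality for convex hulls of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the sides of a closed planar polygonal line are rearranged to form a convex polygon, the area of the convex hull does not decrease. B\"or\"oczky, B\'ar\'any, Makai and Pach (1986) conjectured that it stays the same only for convex polygons and self-intersecting trapezoids. We prove this conjecture for all closed rectifiable curves, and give an affine invariant stability estimate with the optimal exponent $1/2$. As applications, we find all extremal curves in the anisotropic isoperimetric problem for convex hulls, and describe the geometry of all optimal trajectories for large deviations of the area of the convex hull of a planar random walk.
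\end{abstract}

\maketitle

\section{Introduction}

Isoperimetric problems for convex hulls of curves have a long history. Moran~\cite{Moran} showed that among planar arcs of a given length, the semicircle has the convex hull of the largest area, and Pach~\cite{Pach} treated the version with fixed endpoints. Gori~\cite{Gori} and Tilli~\cite{Tilli} considered connected sets in place of curves. The survey~\cite{Zalgaller} discusses the analogous questions in space.

In the plane, a basic tool is \emph{convexification}. Given a closed polygonal line $P$, one translates its directed sides and joins them in the order of their directions. This produces a convex polygon $P^c$. The operation preserves every functional that is a sum over the sides, such as the length in any norm. F\'ary and Makai~\cite{FaryMakai} proved that it does not decrease the signed area. The corresponding statement for the area $A(\cdot)$ of the convex hull is
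\begin{equation}\label{eq: Pach}
A(P)\le A(P^c).
\end{equation}
It was stated by B\"or\"oczky, B\'ar\'any, Makai and Pach~\cite[Proposition~1 and Section~(7.5)]{BBMP}. A complete proof, which adapts the argument of~\cite{Pach}, is given by Vysotsky~\cite[Appendix~A]{Vysotsky}.

Convex polygons are not the only case of equality in~\eqref{eq: Pach}. Consider the closed line that runs along both bases of a trapezoid in the same direction and passes between them along the diagonals. Its convexification is a triangle, whose base is the sum of the two bases and whose height is that of the trapezoid. The two areas therefore coincide. It was conjectured in~\cite{BBMP} that there are no further cases of equality; see also~\cite[Appendix~A]{Vysotsky}, where the conjecture is recorded.

The purpose of this paper is to prove the conjecture. Theorem~\ref{thm: equality} does this for arbitrary closed rectifiable curves. Since strict inequalities do not survive polygonal approximation, we derive it from a quantitative statement, Theorem~\ref{thm: stability}. It says that a curve attaining equality up to a relative error $\varepsilon$ has an inscribed polygonal line that captures all but $O(\sqrt\varepsilon)$ of the area of the hull and is either convex or almost a self-intersecting trapezoid. The order $\sqrt \varepsilon$ cannot be improved.

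We follow Pach~\cite{Pach}, in the form given in~\cite{Vysotsky}, in deleting the vertices one at a time, each time at a triangle of the least area. Three ingredients are added to this scheme. The first is an exact formula for the effect of one deletion on the area of the convexification (Lemma~\ref{lem: deletion}). The second is a lower bound for the deficit in~\eqref{eq: Pach} at a step where convexity is regained (Lemma~\ref{lem: gap}). This bound grows quadratically with the number of vertices. The third is an estimate of the total area removed up to that step, which is linear in the number of vertices. The last two together give the sharp exponent.

Inequality~\eqref{eq: Pach} is normally used to show that \emph{some} solution of a variational problem for the convex hull is convex. Knowing the cases of equality, one can describe \emph{all} solutions. We illustrate this with two problems: the version for convex hulls of Busemann's isoperimetric problem in a Minkowski plane~\cite{Busemann}, and the large deviations problem for random walks studied in~\cite{AV, Vysotsky}. Self-intersecting trapezoids do occur as solutions in both.

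\section{The main results}

For $x,y\in\R^2$, let $x\wedge y:=x_1y_2-x_2y_1$. We write $[xyz]$ for the unsigned area of the triangle with vertices $x,y,z$, and $|M|$ for the area of a convex set $M$. A \emph{convex body} is a compact convex set with non-empty interior.

Closed curves are assumed to be rectifiable and not contained in a line. They are considered up to reparametrization and choice of the starting point. We denote by $\conv\gamma$ the convex hull of the image of $\gamma$ and put $A(\gamma):=|\conv\gamma|$. The \emph{convexification} $\gamma^c$ is the convex body whose boundary, traversed counterclockwise, has the same distribution of the unit tangent vector with respect to arc length as $\gamma$. It exists and is unique up to translation; see the Appendix. For polygonal lines this is the definition given above. The \emph{deficit} of $\gamma$ is
\[
\delta(\gamma):=|\gamma^c|-A(\gamma).
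\]
Neither $A$ nor $\delta$ changes when the curve is reversed or the plane is reflected.

We call $\gamma$ \emph{convex} if it runs once around the boundary of $\conv \gamma$, in either direction. In this case $\gamma^c$ is a translate of $\conv\gamma$ or of $-\conv\gamma$, so $\delta(\gamma)=0$. The closed polygonal line visiting $a_1,\ldots,a_n$ in this order is denoted by $(a_1,\ldots,a_n)$. It is \emph{inscribed} in $\gamma$ if $\gamma$ visits these points in the same cyclic order. We say that $(a,b,c,d)$ is a \emph{crossed quadrilateral} if $a,b,d,c$ are the successive vertices of a convex quadrilateral. If in addition $ab$ is parallel to $cd$, it is a \emph{self-intersecting trapezoid}.

\begin{theorem}\label{thm: equality}
Every closed curve $\gamma$ satisfies $A(\gamma)\le|\gamma^c|$. Equality holds if and only if $\gamma$ is convex or is a self-intersecting trapezoid.
\end{theorem}

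\begin{theorem}\label{thm: stability}
Suppose that $\delta(\gamma)<\varepsilon A(\gamma)$ for some $\varepsilon>0$. Then there is a closed polygonal line $Q$ inscribed in $\gamma$, whose vertices are distinct extreme points of $\conv\gamma$, such that
\begin{equation}\label{eq: stability}
A(Q)\ge(1-256\sqrt\varepsilon)\,A(\gamma),
\end{equation}
and $Q$ is either convex or a crossed quadrilateral $(a,b,c,d)$ with
\[
|(b-a)\wedge(d-c)|<2\varepsilon A(\gamma).
\]
\end{theorem}

Several comments are in order.
\begin{enumerate}[leftmargin=*, label=\alph*)]
\item Both results apply to arcs with distinct endpoints, once the arc is closed by the chord joining them. This does not change the convex hull.

\item Theorem~\ref{thm: stability} also restricts the behaviour of $\gamma$ between the vertices $q_1,\ldots,q_m$ of $Q$. Take any point $x_i$ on the arc of $\gamma$ from $q_i$ to $q_{i+1}$, where $q_{m+1}=q_1$. Inserting these points into $Q$ one at a time, we get from Lemmas~\ref{lem: inscribed} and~\ref{lem: deletion} below that
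\[
\sum_{i=1}^m[q_ix_iq_{i+1}]\le|\gamma^c|-|Q^c|\le(\varepsilon+256\sqrt\varepsilon)A(\gamma).
\]

\item We made no attempt to optimize the constant $256$, but the exponent in~\eqref{eq: stability} is optimal. For $t\ge2$, consider the pentagon
\[
P_t:=\big((0,0),\,(1,0),\,(0,1),\,(1,1+1/t),\,(t,1)\big).
\]
All five points are vertices of its convex hull, and $A(P_t)=(t+2)/2$. Deleting the fourth vertex leaves a self-intersecting trapezoid, and Lemma~\ref{lem: deletion} gives $\delta(P_t)=1/t$. So we may take $\varepsilon=2/t^2$. The line $P_t$ is not convex, and omitting any vertex reduces the area of the hull by at least $1/2$. Thus the relative loss is at least $1/(t+2)$, which is asymptotic to $\sqrt{\varepsilon/2}$ as $t\to\infty$.
\end{enumerate}

We turn to the applications. For a convex body $W$, put
\[
\varphi_W(v):=\max_{x\in W}\,x\wedge v,\qquad L_W(\gamma):=\int\varphi_W(\gamma'(t))\,dt,
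\]
where $\gamma$ is given an absolutely continuous parametrization. Every norm on $\R^2$, symmetric or not, equals $\varphi_W$ for some $W$ that contains $0$ in its interior. Then $L_W$ is the length in this norm.

\begin{prop}\label{prop: Busemann}
For every convex body $W$ and every closed curve $\gamma$,
\[
L_W(\gamma)^2\ge4|W|\,A(\gamma).
\]
Equality holds exactly in the following cases, where $r>0$ and $z\in\R^2$:
\begin{enumerate}[label=(\roman*)]
\item $\gamma$ is the counterclockwise boundary of $z+rW$;
\item $\gamma$ is the clockwise boundary of $z-rW$;
\item $W$ is a triangle, and $\gamma$ is a self-intersecting trapezoid with $\gamma^c=z+rW$.
\end{enumerate}
\end{prop}

Case (iii) occurs for every triangle: split one of its sides into two parts and alternate these parts with the other two sides.

For the second application, let $X$ be the increment of a planar random walk. Assume that $\E e^{u\cdot X}<\infty$ for all $u\in\R^2$ and that $X$ is not supported on a line through the origin. Let $I(v):=\sup_u(u\cdot v-\log\E e^{u\cdot X})$, and for $a\ge 0$ put
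\begin{equation}\label{eq: J}
\mathcal J(a):=\min\Big\{\int_0^1I(h'(t))\,dt:\ h(0)=0,\ A(h)=a\Big\},
\end{equation}
where $h:[0,1]\to\R^2$ is absolutely continuous. Akopyan and Vysotsky~\cite[Theorem~2.11]{AV} proved that $\mathcal J$ is the large deviations rate function for the area of the convex hull of the first $n$ steps divided by $n^2$, and that the minimizers describe the most likely trajectories. The only fact we need from~\cite{AV} is that $\mathcal J$ is strictly increasing on the set where it is finite. Vysotsky~\cite{Vysotsky} used the Euler--Lagrange equations to show that all minimizers are convex when the convex hull of the support of $X$ is the whole plane, or a whole line. The next result makes no such assumption.

\begin{prop}\label{prop: walks}
Let $a>0$ and $\mathcal J(a)<\infty$. Then every minimizer in~\eqref{eq: J}, followed by the segment from $h(1)$ to $0$, is a convex curve or a self-intersecting trapezoid.
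\end{prop}

The second alternative cannot be omitted. Let $X=(1,Y)$ with $\P(Y=\pm1)=1/2$. Then $\mathcal J(1/4)=\log2$; see~\cite[Section~2]{Vysotsky}. For $s\in(0,1/2)$, consider the path that has velocity $(1,1)$ for time $s$, then $(1,-1)$ for time $1/2$, and then $(1,1)$ for time $1/2-s$. Its convex hull has area $1/4$, and $I(1,\pm1)=\log 2$. Hence all these paths are minimizers, and none of them is convex.

\medskip

The remaining sections contain the proofs. Section~\ref{sec: deletion} describes how the area of the convexification changes when vertices are deleted. Section~\ref{sec: gap} gives the lower bound for the deficit, and Section~\ref{sec: proofs} deduces the results stated above. The classical facts on mixed areas that we use are collected in the Appendix.

\section{The deletion lemma}\label{sec: deletion}

Denote by $V(M,N)$ the mixed area of convex bodies $M$ and $N$. By~\eqref{eq: mixed} in the Appendix and the definition of $\gamma^c$,
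\begin{equation}\label{eq: L=V}
L_W(\gamma)=2V(\gamma^c,W)
\end{equation}
for every convex body $W$. We begin with a standard consequence of this identity.

\begin{lem}\label{lem: inscribed}
Let $P$ be a closed polygonal line inscribed in $\gamma$. Then
\begin{equation}\label{eq: chain}
|P^c|\le V(P^c,\gamma^c)\le|\gamma^c|.
\end{equation}
If $|P^c|=|\gamma^c|$, then $\gamma=P$.
\end{lem}

\begin{proof}
The function $\varphi_W$ is sublinear, so $L_W(P)\le L_W(\gamma)$. Taking $W=P^c$ and $W=\gamma^c$ and using~\eqref{eq: L=V}, we get~\eqref{eq: chain}. If $|P^c|=|\gamma^c|$, then equality holds in Minkowski's inequality~\eqref{eq: Minkowski}, hence $P^c$ is a translate of $\gamma^c$. So $P$ and $\gamma$ have the same Euclidean length, and each arc of $\gamma$ between successive vertices of $P$ coincides with its chord.
\end{proof}

For linearly independent vectors $u,w$, define the function $m=m_{u,w}$ on $\R^2$ by
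\[
m(\alpha u+\beta w):=\max\{\min\{\alpha,\beta\},0\}.
\]
It is positive exactly on the open convex cone spanned by $u$ and $w$.

\begin{lem}\label{lem: deletion}
Let $p^-,p,p^+$ be successive non-collinear vertices of a closed polygonal line $P$, and let $P'$ be obtained by deleting $p$. Assume that $P'$ is not contained in a line. Put $u:=p-p^-$, $w:=p^+-p$, $T:=[p^-p\,p^+]$, and $D:=(P')^c$. Then
\begin{equation}\label{eq: deletion}
|P^c|-|D|=T\Big(1+2\sum_e m(e)\Big)=\varphi_D(u)+\varphi_D(w)-\varphi_D(u+w)-T,
\end{equation}
where the sum is over the directed sides of $P$ other than $u$ and $w$.
\end{lem}

\begin{proof}
For a convex polygon $M$, put $\Phi(M):=\varphi_M(u)+\varphi_M(w)-\varphi_M(u+w)$. We claim that
\begin{equation}\label{eq: Phi}
\Phi(M)=2T\sum_{e}m(e),
\end{equation}
where $e$ runs over the sides of $M$ directed counterclockwise. Both sides of~\eqref{eq: Phi} are symmetric in $u$ and $w$, so for its proof we may assume that $u\wedge w=2T>0$.

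The sides $e=\alpha u+\beta w$ of $M$ with $\alpha,\beta>0$ form a chain, possibly empty, along which $\beta/\alpha$ increases. Its initial point $x$ satisfies $\varphi_M(u)=x\wedge u$, and its terminal point $y$ satisfies $\varphi_M(w)=y\wedge w$. The vertex $z$ of the chain reached after all the sides with $\beta\le\alpha$ satisfies $\varphi_M(u+w)=z\wedge(u+w)$. Therefore
\[
\Phi(M)=u\wedge(z-x)+(y-z)\wedge w=2T\Big(\sum_{\beta\le\alpha}\beta+\sum_{\beta>\alpha}\alpha\Big),
\]
with the sums over the chain. This is~\eqref{eq: Phi}.

By~\eqref{eq: L=V}, we have $\Phi(M)=L_M(P)-L_M(P')=2V(P^c,M)-2V(D,M)$. Adding these equalities for $M=P^c$ and $M=D$ gives
\[
2(|P^c|-|D|)=\Phi(P^c)+\Phi(D).
\]
Let $\Sigma$ be the sum in~\eqref{eq: deletion}. Since $m$ is positively homogeneous, $m(u)=m(w)=0$, and $m(u+w)=1$, formula~\eqref{eq: Phi} yields $\Phi(P^c)=2T\Sigma$ and $\Phi(D)=2T(1+\Sigma)$. Both equalities in~\eqref{eq: deletion} follow.
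\end{proof}

As a first application, we show that a crossed quadrilateral $P=(a,b,c,d)$ has deficit
\begin{equation}\label{eq: crossed}
\delta(P)=\tfrac12|(b-a)\wedge(d-c)|.
\end{equation}
Put $e_1:=b-a$, $e_2:=c-b$, $e_3:=d-c$, $e_4:=a-d$, and assume that $a,b,d,c$ are in the counterclockwise order. Then $e_1\wedge e_2$ and $e_3\wedge e_2$ are positive, while $e_1\wedge e_4$ and $e_3\wedge e_4$ are negative. Hence neither $e_2$ nor $e_4$ lies in the convex cone spanned by $e_1$ and $e_3$. The triangle with sides $e_1+e_3,e_2,e_4$ has area $\frac12|e_2\wedge e_4|$. This equals $A(P)$, because $e_2$ and $e_4$ are the diagonals of $\conv P$. If $e_1$ and $e_3$ are parallel, they have the same direction, and this triangle is $P^c$ or its reflection in a point. Otherwise we apply Lemma~\ref{lem: deletion} to the line with sides $e_1,e_3,e_2,e_4$, which has the same convexification as $P$, with $u=e_1$ and $w=e_3$. In both cases we obtain~\eqref{eq: crossed}.

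\section{The gap lemma}\label{sec: gap}

We say that a closed polygonal line $P$ is in \emph{convex position} if its vertices are distinct and all of them are vertices of $\conv P$. Denote by $\Delta(P)$ the least area of a triangle spanned by three of these vertices. The words \emph{adjacent} and \emph{consecutive} will always refer to the order on the boundary of the convex hull, not to the order along $P$. A line in convex position with three vertices is convex. One with four vertices is convex or is a crossed quadrilateral.

\begin{sublem}\label{sub: triangles}
Let $P$ be in convex position and have $n$ vertices. Put $A:=A(P)$ and $\Delta:=\Delta(P)$.
\begin{enumerate}[leftmargin=*, label=\alph*), ref=\alph*]
\item\label{item: five} If distinct vertices $x,y,z_1,z,z_2$ lie on the boundary of $\conv P$ in this cyclic order, then
\[
[xyz]\ge\min\{[xyz_1],[xyz_2]\}+\Delta^2/A.
\]
\item\label{item: consecutive} Three vertices that are not consecutive span a triangle of area at least $\Delta+\Delta^2/A$.
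\item\label{item: cube} We have $\Delta\le160A/n^3$ and $\Delta\le15A/n^2$.
\end{enumerate}
\end{sublem}

Part~\ref{item: consecutive}) is a quantitative form of Pach's observation~\cite{Pach} that a triangle of the least area has consecutive vertices. Estimates like the first one in Part~\ref{item: cube}) go back to R\'enyi and Sulanke~\cite{RS}.

\begin{proof}
\ref{item: five}) The point $z$ lies inside the angle $z_1xz_2$ and is separated from $x$ by the line $z_1z_2$. So in barycentric coordinates, $z=\lambda_1z_1+\lambda_2z_2-\mu x$, where $\lambda_1,\lambda_2>0$, $\lambda_1+\lambda_2=1+\mu$, and
\[
\mu=[z_1zz_2]/[xz_1z_2]\ge\Delta/A.
\]
The function $[xy\,\cdot\,]$ is affine on the half-plane bounded by the line $xy$ that contains $z_1,z,z_2$, and it vanishes at $x$. Hence $[xyz]\ge(1+\mu)\min\{[xyz_1],[xyz_2]\}$. The minimum is at least $\Delta$, which gives the claim.

\ref{item: consecutive}) One of the three vertices, call it $z$, is adjacent to neither of the other two. Apply Part~\ref{item: five}) with $z_1,z_2$ the two vertices adjacent to $z$.

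\ref{item: cube}) By John's theorem, after an area-preserving affine map $\conv P$ contains a disc of some radius $r$ and lies in the concentric disc of radius $2r$. Its perimeter $\ell$ then satisfies $\ell^2\le16\pi^2r^2\le16\pi A$. Let $\ell_i$ be the lengths of its sides and $\theta_i$ its exterior angles. Then $\Delta\le\frac12\ell_i\ell_{i+1}\theta_i$ for each $i$. Taking the geometric mean over $i$ and bounding geometric means by arithmetic ones, we get
\[
\Delta\le\frac12\Big(\frac\ell n\Big)^2\frac{2\pi}{n}\le\frac{16\pi^2A}{n^3}\le\frac{160A}{n^3}.
\]
This implies the second bound for $n\ge12$. For $3\le n\le12$, triangulating $\conv P$ gives $A\ge(n-2)\Delta\ge n^2\Delta/15$.
\end{proof}

Let $P$ be in convex position with $n\ge4$ vertices. By Part~\ref{item: consecutive}), some vertex $p$ spans a triangle of area $\Delta(P)$ with the two vertices adjacent to it. We call the line $P'$ obtained by deleting such a vertex a \emph{reduction} of $P$. It is again in convex position, and
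\begin{equation}\label{eq: reduction}
A(P')=A(P)-\Delta(P),\qquad\Delta(P')\ge\Delta(P).
\end{equation}

\begin{lem}\label{lem: gap}
Let $P$ be in convex position with $n\ge4$ vertices, and let $P'$ be a reduction of $P$. Then $\delta(P)\ge\delta(P')$. Suppose in addition that $P$ is not convex, and that either $n=5$, or $n\ge6$ and $P'$ is convex. Then
\begin{equation}\label{eq: gap}
\delta(P)\ge\frac{(n-1)^2\Delta(P)^2}{120A(P)}.
\end{equation}
\end{lem}

\begin{proof}
Write $A:=A(P)$, $\Delta:=\Delta(P)$, $g:=\Delta^2/A$, and use the notation of Lemma~\ref{lem: deletion} for the deleted vertex $p$. By~\eqref{eq: deletion} and~\eqref{eq: reduction},
\begin{equation}\label{eq: step}
\delta(P)=\delta(P')+(T-\Delta)+2T\sum_em(e).
\end{equation}
Since $T\ge\Delta$, the first assertion follows. We prove the second one in two cases. Note that for $n=5$ it suffices to show that $\delta(P)\ge g$.

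\smallskip
Case 1. $P'$ is convex and $n\ge5$.

After a reflection, we may assume that $P'$ runs counterclockwise. Then we can take $D=\conv P'$. Put $b:=p^-$ and $c:=p^+$, so that $bc$ is a side of $D$. Since $P$ is not convex, $p$ does not lie between $b$ and $c$ on the boundary of $\conv P$. Thus $bc$ is also a side of $\conv P$.

Going counterclockwise along the boundary of $\conv P$, let $S_1$ consist of $c$ and the vertices after it up to, but not including, $p$. Let $S_2$ consist of the vertices after $p$ up to and including $b$. These sets partition the $n-1$ vertices of $D$. Put
\[
X_1:=\max_{x\in S_1}[bxp]\ge T,\qquad X_2:=\max_{y\in S_2}[pyc]\ge T.
\]
Place the origin at $b$. Then $\varphi_D(u+w)=0$, because $D$ lies to the left of its side $u+w=c-b$. For $x\in S_1$ and $y\in S_2$,
\begin{align*}
\varphi_D(u)&\ge(x-b)\wedge(p-b)=2[bxp],\\
\varphi_D(w)&\ge(y-b)\wedge(c-p)=2[pyc]-2T.
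\end{align*}
Since $\delta(P')=0$, the last expression in~\eqref{eq: deletion} together with~\eqref{eq: reduction} gives
\begin{equation}\label{eq: X}
\delta(P)\ge2(X_1-T)+2(X_2-T)+T-\Delta\ge\max\{X_1,X_2\}-\Delta.
\end{equation}

Let $k\ge(n-1)/2$ be the size of the larger of the sets $S_1$, $S_2$. If $k=2$, then $n=5$ and $p$ is adjacent to neither $b$ nor $c$. In this case $T\ge\Delta+g$ by Sublemma~\ref{sub: triangles}.\ref{item: consecutive}, and~\eqref{eq: X} gives $\delta(P)\ge g$.

Assume now that $k\ge3$ and that the larger set is $S_1$. The argument for $S_2$ is the same, with the line $cp$ in place of $bp$. The set $S_1$ lies on one side of the line $bp$. Let $d_-$ and $d_+$ be the least and the greatest distances from its points to this line, and let $\lambda$ be the length of a longest chord of $\conv S_1$ parallel to the line. Then $|\conv S_1|\le\lambda(d_+-d_-)$. On the other hand, $\conv P$ contains this chord and has width at least $d_+$ in the perpendicular direction, hence $A\ge\lambda d_+/2$. The distances are proportional to the areas $[bxp]$, which lie in the interval $[\Delta,X_1]$. Therefore
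\[
|\conv S_1|\le2A\,\frac{d_+-d_-}{d_+}\le2A\,\frac{X_1-\Delta}{X_1}\le2A\,\frac{X_1-\Delta}{\Delta}.
\]
Sublemma~\ref{sub: triangles}.\ref{item: cube}, applied to the polygon $\conv S_1$, gives $|\conv S_1|\ge k^2\Delta/15$. Hence
\[
X_1-\Delta\ge\frac{k^2\Delta^2}{30A}\ge\frac{(n-1)^2\Delta^2}{120A},
\]
and~\eqref{eq: gap} follows from~\eqref{eq: X}.

\smallskip
Case 2. $n=5$ and $P'$ is a crossed quadrilateral.

By~\eqref{eq: crossed}, we have $\delta(P')\ge0$. If the points $p^-,p,p^+$ are not consecutive in any order, then $\delta(P)\ge T-\Delta\ge g$ by~\eqref{eq: step} and Sublemma~\ref{sub: triangles}.\ref{item: consecutive}. So we assume that they are consecutive in some order. Then $p^-p^+$ is a side of $\conv P'$, and we can write $P=(a,p,b,c,d)$, where $a,b,d,c$ are the successive vertices of $\conv P'$.

On the boundary of $\conv P$, the vertex $p$ lies between $a$ and $b$, between $b$ and $d$, or between $c$ and $a$. Reversing $P$ interchanges the last two possibilities, so we need only consider the first two. After a reflection, we may assume that $a,b,d,c$ are in the counterclockwise order.

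Put $e:=d-c=\alpha u+\beta w$ and $f(x):=[cdx]$. Then $2f(x)=(x-d)\wedge e$ on $\conv P$. Since $u=p-a$ and $w=b-p$, we have
\begin{equation}\label{eq: alpha beta}
\alpha\,(u\wedge w)=2(f(p)-f(b)),\qquad\beta\,(u\wedge w)=2(f(p)-f(a)).
\end{equation}
By~\eqref{eq: crossed}, $\delta(P')=|f(b)-f(a)|=T|\alpha-\beta|$. Keeping only the side $e$ in the sum in~\eqref{eq: step}, we get
\begin{equation}\label{eq: max}
\delta(P)\ge T\big(|\alpha-\beta|+2m(e)\big)\ge T\max\{\alpha,\beta\}.
\end{equation}

If $p$ lies between $a$ and $b$, then $u\wedge w=2T$. By~\eqref{eq: alpha beta} and Sublemma~\ref{sub: triangles}.\ref{item: five},
\[
T\max\{\alpha,\beta\}=f(p)-\min\{f(a),f(b)\}\ge g.
\]
If $p$ lies between $b$ and $d$, then $u\wedge w=-2T$, and Sublemma~\ref{sub: triangles}.\ref{item: five} gives
\[
f(b)\ge\min\{f(a),f(p)\}+g.
\]
When the minimum is $f(a)$, we have $\delta(P)\ge\delta(P')\ge g$. When it is $f(p)$, we have $T\alpha=f(b)-f(p)\ge g$ by~\eqref{eq: alpha beta}, and we apply~\eqref{eq: max}. Thus $\delta(P)\ge g$ in all cases.
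\end{proof}

\section{Proofs of the main results}\label{sec: proofs}

We start with two observations. First, repeated reductions turn any line $P$ in convex position into a triangle, so $\delta(P)\ge0$ by Lemma~\ref{lem: gap}. Second, every extreme point of $\conv\gamma$ lies on $\gamma$. Given a finite set of at least three extreme points, choose for each of them one time at which it is visited, and join the points in the order of these times. This gives a line $P$ in convex position inscribed in $\gamma$, and $A(P)$ can be made arbitrarily close to $A(\gamma)$. By Lemma~\ref{lem: inscribed},
\begin{equation}\label{eq: sandwich}
A(P)\le|P^c|\le|\gamma^c|.
\end{equation}
This recovers the inequality $A(\gamma)\le|\gamma^c|$.

\begin{proof}[\bf Proof of Theorem~\ref{thm: stability}]
Put $A:=A(\gamma)$. Choose a line $P$ as above such that
\begin{equation}\label{eq: choice}
A-A(P)<\sqrt\varepsilon A,\qquad|\gamma^c|-A(P)<\varepsilon A.
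\end{equation}
Let $n$ be the number of its vertices. Put $P_n:=P$, and for $4\le j\le n$ let $P_{j-1}$ be a reduction of $P_j$. All these lines are inscribed in $\gamma$. By~\eqref{eq: sandwich}, \eqref{eq: choice}, and Lemma~\ref{lem: gap},
\begin{equation}\label{eq: all small}
\delta(P_j)<\varepsilon A,\qquad3\le j\le n.
\end{equation}
In particular, if $P_4$ is a crossed quadrilateral, then by~\eqref{eq: crossed} it satisfies the inequality required in the theorem.

If $n\le4$ or $P$ is convex, we take $Q:=P$. Otherwise, let $k$ be the least $j\ge5$ such that $P_j$ is not convex, and put $Q:=P_{k-1}$. This line is convex or is a crossed quadrilateral. It remains to prove~\eqref{eq: stability}.

\smallskip
Step 1. An upper bound for $\Delta:=\Delta(P_k)$.

By the choice of $k$, the line $P_k$ and its reduction $Q$ satisfy the assumptions of the second part of Lemma~\ref{lem: gap}. Together with~\eqref{eq: all small} and $A(P_k)\le A$, this gives
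\begin{equation}\label{eq: Delta}
(k-1)\Delta\le\sqrt{120\,\varepsilon}\,A.
\end{equation}

\smallskip
Step 2. The total area removed is of order at most $k\Delta$.

Each of the $k-1$ sides of $\conv Q$ cuts off from $\conv P$ a convex polygon, possibly of zero area. Fix one of these polygons with area $B>0$. It is tiled by the triangles that are removed, in passing from $P$ to $Q$, at those of its vertices that do not belong to $Q$.

Consider one such removal, at which $P_j$ is replaced by $P_{j-1}$. Let $i\ge3$ be the number of vertices of our polygon that are still present in $P_j$. The removed triangle has area $\Delta(P_j)$. This is at most $\Delta$ by~\eqref{eq: reduction}, since $j\ge k$. It is also at most the area of any triangle spanned by the $i$ remaining vertices, and hence at most $160B/i^3$ by Sublemma~\ref{sub: triangles}.\ref{item: cube}. Each value of $i$ occurs at most once. Therefore
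\[
B\le\sum_{i\ge3}\min\Big\{\Delta,\frac{160B}{i^3}\Big\}\le\int_0^\infty\min\Big\{\Delta,\frac{160B}{x^3}\Big\}\,dx=\frac32\,\Delta^{2/3}(160B)^{1/3}.
\]
It follows that $B\le\sqrt{540}\,\Delta$. Summing over the sides of $\conv Q$ and using~\eqref{eq: Delta}, we obtain
\[
A(P)-A(Q)\le\sqrt{540}\,(k-1)\Delta\le\sqrt{64800\,\varepsilon}\,A\le255\sqrt\varepsilon\,A.
\]
With the first inequality in~\eqref{eq: choice}, this proves~\eqref{eq: stability}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: equality}]
The inequality was established after~\eqref{eq: sandwich}. Convex curves have zero deficit, and so do self-intersecting trapezoids by~\eqref{eq: crossed}. Conversely, assume that $\delta(\gamma)=0$. Put $K:=\conv\gamma$ and $C:=\gamma^c$, so that $|K|=|C|$.

\smallskip
Case 1. $K$ has at most four extreme points.

Let $P$ be an inscribed line in convex position through all of them. Then $A(P)=|K|=|C|$, so both inequalities in~\eqref{eq: sandwich} are equalities. Hence $\gamma=P$ by Lemma~\ref{lem: inscribed}. If $P$ is not convex, it is a crossed quadrilateral with zero deficit. By~\eqref{eq: crossed}, it is a self-intersecting trapezoid.

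\smallskip
Case 2. $K$ has at least five extreme points.

By compactness, the supremum of the areas of quadrilaterals contained in $K$ is less than $|K|$. Applying Theorem~\ref{thm: stability} with $\varepsilon\to0$, we therefore obtain \emph{convex} polygonal lines $Q_j$ inscribed in $\gamma$ such that $A(Q_j)\to|K|$. Since $\conv Q_j\subset K$, these polygons converge to $K$ in the Hausdorff distance. Passing to a subsequence and reversing $\gamma$ if necessary, we may assume that all $Q_j$ run counterclockwise. Then $Q_j^c=\conv Q_j$, and by~\eqref{eq: chain},
\[
V(K,C)=\lim_{j\to\infty}V(Q_j^c,C)\le|C|=\sqrt{|K|\,|C|}.
\]
Thus equality holds in~\eqref{eq: Minkowski}, and $C$ is a translate of $K$. Consequently, the length $\ell$ of $\gamma$ equals the perimeter of $K$, and the lengths of $Q_j$ converge to $\ell$.

Let $x$ be a point of $\gamma$. It lies on the arc of $\gamma$ between two successive vertices $b_j$ and $c_j$ of $Q_j$. Inserting $x$ into $Q_j$ gives an inscribed line, whose length is at most $\ell$. Hence $|x-b_j|+|x-c_j|-|b_j-c_j|\to0$. So the distance from $x$ to the side $b_jc_j$ of $\conv Q_j$ tends to zero, and $x\in\partial K$.

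We may now regard $\gamma$ as a loop in the topological circle $\partial K$. Its image contains all extreme points of $K$, so it is either $\partial K$ or an arc whose complement is a straight segment. In both cases the image has length greater than $\ell/2$. If the degree of the loop were zero, its length would be at least twice that of the image, which is impossible. So the degree is non-zero. A loop in $\partial K$ of non-zero degree whose length equals that of $\partial K$ runs around $\partial K$ once and monotonically. Thus $\gamma$ is convex.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop: Busemann}]
By~\eqref{eq: L=V}, \eqref{eq: Minkowski}, and Theorem~\ref{thm: equality},
\[
L_W(\gamma)^2=4V(\gamma^c,W)^2\ge4|W|\,|\gamma^c|\ge4|W|\,A(\gamma).
\]
Equality holds throughout if and only if $\gamma^c$ is a positive homothetic copy of $W$ and $\gamma$ is convex or a self-intersecting trapezoid. Up to translation, $\gamma^c$ equals $\conv\gamma$ for a counterclockwise convex curve and $-\conv\gamma$ for a clockwise one. For a self-intersecting trapezoid it is a triangle. This gives the three cases listed.
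\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop: walks}]
Let $h$ be a minimizer, and let $h_k$ be its linear interpolation at the times $i/2^k$. Then $h_k'\to h'$ in $L^1$, and by Jensen's inequality,
\[
\int_0^1I(h_k'(t))\,dt\le\int_0^1I(h'(t))\,dt=\mathcal J(a).
\]
Let $\gamma$ and $\gamma_k$ be the closed curves obtained by appending the segment from $h(1)$ to $0$. For large $k$, the curve $\gamma_k$ is not contained in a line.

Translate $C:=\gamma^c$ and $C_k:=\gamma_k^c$ so that they contain the origin. Then $\varphi_C$ and $\varphi_{C_k}$ are Lipschitz, with constants at most the length $\ell$ of $\gamma$. By~\eqref{eq: L=V},
\[
2(|C|-|C_k|)=L_C(\gamma)-L_C(\gamma_k)+L_{C_k}(\gamma)-L_{C_k}(\gamma_k)\le2\ell\,\|h'-h_k'\|_{L^1}.
\]
Suppose that $\delta(\gamma)>0$, that is, $|C|>a$. Then $|C_k|>a$ for large $k$. Permute the $2^k$ increments of $h_k$ so that their directions turn counterclockwise, starting from the direction of $-h(1)$, or from any direction if $h(1)=0$. Zero increments may be placed anywhere. The integral of $I$ is unchanged, and the convex hull of the new path is a translate of $C_k$. Hence $\mathcal J(|C_k|)\le\mathcal J(a)<\infty$, which contradicts the strict monotonicity of $\mathcal J$. So $\delta(\gamma)=0$, and Theorem~\ref{thm: equality} applies.
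\end{proof}

\appendix

\section{Mixed areas}

We state here the classical results used in the paper. All of them can be found in~\cite{Schneider}.

By Minkowski's existence and uniqueness theorem, a finite measure on the unit circle that has barycentre at the origin and is not concentrated on a pair of antipodal points is the surface area measure of a convex body, and this body is unique up to translation. Let $\gamma$ be a closed curve not contained in a line. The image of arc length under the map sending a point of $\gamma$ to its unit tangent vector, rotated clockwise through $\pi/2$, is such a measure. The corresponding body is $\gamma^c$.

The mixed area of convex bodies $M$ and $N$ is defined by $|M+N|=|M|+2V(M,N)+|N|$. It is symmetric, invariant under translations, and continuous in the Hausdorff distance, and $V(M,M)=|M|$. If $\beta$ is an absolutely continuous counterclockwise parametrization of $\partial M$, then
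\begin{equation}\label{eq: mixed}
2V(M,N)=\int\varphi_N(\beta'(t))\,dt.
\end{equation}
Minkowski's inequality asserts that
\begin{equation}\label{eq: Minkowski}
V(M,N)\ge\sqrt{|M|\,|N|},
\end{equation}
with equality if and only if $M=z+rN$ for some $z\in\R^2$ and $r>0$.

Finally, John's theorem in the plane states that every convex body contains an ellipse whose dilation by the factor $2$ about its centre contains the body.

\end{document}
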